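# A limit law for the maximum of the characteristic polynomial of a random permutation with a given number of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the logarithm of the maximum modulus, on the unit circle, of the characteristic polynomial of a uniform permutation of $n$ points with exactly $k\asymp\log n$ cycles. Lu determined $M_n$ up to an error $o_{\mathbb P}(\log\log n)$. We prove that this error has exact order $\sqrt{\log\log n}$ and is asymptotically Gaussian. We also identify it, up to $O_{\mathbb P}(\log\log\log n)$, with an explicit functional of the cycle lengths. The proof includes a central limit theorem for the quenched log-probability that a Brownian motion stays above a Brownian wall.

## 1. Introduction

Let $P_n$ be the matrix of a permutation of $\{1,\dots,n\}$ with $K_n$ cycles, of lengths $n_1\le\dots\le n_{K_n}$. With $e(t)=e^{2\pi it}$ and $\mathbb T=\mathbb R/\mathbb Z$, put
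$$M_n=\log\max_{|z|=1}|\det(I-zP_n)|=\max_{t\in\mathbb T}\sum_i\log|1-e(n_it)|.$$
Let $\mathbb P_{n,k}$ be the uniform law on permutations with $k$ cycles. It is also any Ewens law conditioned on $K_n=k$. Throughout,
$$L=\log n,\qquad \ell=\log\log n,\qquad \kappa=k/L.$$
Define
$$\lambda(s)=\log\int_{\mathbb T}|1-e(t)|^s\,dt=\log\frac{2^s\,\Gamma((s+1)/2)}{\sqrt\pi\,\Gamma(1+s/2)}.$$
Let $s_\kappa>0$ be the unique solution of $s\lambda'(s)-\lambda(s)=1/\kappa$, and set
$$\sigma_\kappa=s_\kappa\sqrt{\lambda''(s_\kappa)},\qquad \beta_\kappa=\frac1{\kappa\sigma_\kappa},\qquad m_{n,k}=\frac{L+k\lambda(s_\kappa)}{s_\kappa}=\min_{s>0}\frac{L+k\lambda(s)}s.$$
For independent standard Brownian motions $B,W$, let
$$\Psi_t(\beta)=-\log\mathbb P(1+B_u\ge\beta W_u\text{ for }0\le u\le t\mid W).$$
Mallein and Miłoś [MM1, Theorem 1.1] proved that
$$\Psi_t(\beta)/\log t\to\gamma(\beta)\quad\text{in probability},\tag{1.1}$$
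where $\gamma$ is finite and convex, and $\gamma(\beta)>1/2$ for $\beta\ne0$. (Their statement also imposes $B_t>\beta W_t$. By the FKG inequality this changes $\Psi_t$ by $O_{\mathbb P}(1)$.) Put
$$c(\kappa)=\frac{2\gamma(\beta_\kappa)+1/2}{s_\kappa}.$$

### Previous results

Cook and Zeitouni [CZ] proved that $M_n/\log n$ converges in probability for a uniform permutation. The best result known to me is due to Lu [Lu]: uniformly for $\kappa$ in compact subsets of $(0,\infty)$, under $\mathbb P_{n,k}$,
$$M_n=m_{n,k}-c(\kappa)\,\ell+o_{\mathbb P}(\ell).\tag{1.2}$$
As explained in [Lu], this implies a conjecture of Cook and Gu [CG], who proved an analogous expansion for a field with Poisson frequencies. Lu notes that (1.2) gives neither an $O_{\mathbb P}(1)$ remainder nor a limit law.

For branching random walks in a time-random environment, the analogue of (1.2) is in [MM2]. For Gaussian steps, Kriechbaum [K] proved tightness around a centering defined by a quenched barrier probability. These results do not give the fluctuations of that probability.

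### New results

Fix a compact interval $\mathcal K\subset(0,\infty)$. Let $\mathcal N$ be the standard normal distribution function.

**Theorem 1 (limit law).** There is a continuous function $\tau:(0,\infty)\to(0,\infty)$ such that
$$\sup_{k:\,k/L\in\mathcal K}\ \sup_{x\in\mathbb R}\left|\mathbb P_{n,k}\left(\frac{M_n-m_{n,k}+c(\kappa)\log\log n}{\tau(\kappa)\sqrt{\log\log n}}\le x\right)-\mathcal N(x)\right|\longrightarrow0.$$
Explicitly, $\tau(\kappa)=\sqrt2\,\varsigma(\beta_\kappa)/s_\kappa$, with $\varsigma$ as in Theorem 3.

This implies (1.2) and gives the exact order of its remainder. In particular, no deterministic centering makes $M_n$ tight under $\mathbb P_{n,k}$.

The next theorem identifies the source of the fluctuation. Let $B$ be a standard Brownian bridge on $[0,1]$, and define a function of the cycle lengths by
$$\Pi_n=\mathbb P_B\left(\sigma_\kappa\sqrt k\,B(i/k)\le\ell^9+\log n_i-i/\kappa\ \text{ for }1\le i\le k\right).$$

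**Theorem 2 (random centering).** Under $\mathbb P_{n,k}$, uniformly for $\kappa\in\mathcal K$,
$$M_n=m_{n,k}-\frac{\log\log n}{2s_\kappa}+\frac{\log\Pi_n}{s_\kappa}+O_{\mathbb P}(\log\log\log n).$$

**Theorem 3 (random wall).** There is a continuous function $\varsigma:(0,\infty)\to(0,\infty)$ such that, locally uniformly in $\beta>0$ as $t\to\infty$,
$$\mathbb E\Psi_t=\gamma(\beta)\log t+O(\log\log t),\qquad \sqrt{\operatorname{Var}\Psi_t}=\varsigma(\beta)\sqrt{\log t}+O(\log\log t),$$
and $(\Psi_t-\gamma(\beta)\log t)/(\varsigma(\beta)\sqrt{\log t})$ converges in law to $N(0,1)$.

**Corollary 4.** Under the Ewens law with parameter $\theta>0$ (the uniform law when $\theta=1$),
$$\left(\frac{K_n-\theta L}{\sqrt{\theta L}},\ \frac{M_n-(L+\lambda(s_\theta)K_n)/s_\theta+c(\theta)\ell}{\tau(\theta)\sqrt\ell}\right)$$
converges in law to a pair of independent standard normal variables.

As with $\gamma$, I have no closed formula for $\varsigma$. I do not claim that the error in Theorem 2 is optimal.

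### Method and credit

The proof does not use (1.2). From [Lu] I take the random-environment viewpoint, the removal of cycles longer than $n/\ell^2$, the use of auxiliary noise, and the entropy gap behind Lemma 12. The versions needed are proved here. The Ornstein–Uhlenbeck time change, association and convexity are used as in [MM1]. Centering by a quenched probability follows [K], and lowering the barrier near the final time follows [AS].

There are two main new ingredients. Hypercontractivity shows that the wall cost is additive in law up to a logarithmic error. A two-level resolution of the phases then treats all arithmetic resonances in one estimate, with a loss far below the Gaussian scale.

### Conventions and standard tools

To prove uniformity it suffices to treat an arbitrary sequence $k=k(n)$ with $\kappa\in\mathcal K$. From Section 3 on, $s,\lambda,\sigma,\beta$ mean $s_\kappa,\lambda(s_\kappa),\sigma_\kappa,\beta_\kappa$, and constants $C,c>0$ depend only on $\mathcal K$. "Whp" means with probability tending to one. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

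**(B) Bernstein's inequality.** A polynomial $P$ of degree $d$ satisfies $|P'|\le d\|P\|_\infty$ on the closed unit disc. Hence $|P(e(t))|\ge\|P\|_\infty/2$ on a set of $t$ of measure at least $c/d$.

**(S) Sakhanenko's strong approximation** [S]. Let $\xi_i$ be iid and centered, with variance $v^2\ge c_0$ and $\mathbb Ee^{|\xi_1|/2}\le C_0$. For each $m$ there is a coupling with a Brownian motion $\widetilde B$ such that
$$\mathbb P\Big(\max_{j\le m}\Big|\sum_{i\le j}\xi_i-v\widetilde B(j)\Big|>x\Big)\le Cme^{-cx},$$
where $C,c$ depend only on $c_0,C_0$.

**(ETK) The Erdős–Turán–Koksma inequality** [DT, Theorem 1.21]. For a probability measure $\mu$ on $\mathbb T^d$ and an integer $R\ge1$, the $\mu$-measure of any box differs from its volume by at most
$$C_d\Big(R^{-1}+\sum_{0<|h|_\infty\le R}|\widehat\mu(h)|\prod_v\max(1,|h_v|)^{-1}\Big).$$

## 2. Fluctuations of the wall cost

In this section constants are uniform for $\beta$ in a compact subset of $(0,\infty)$.

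Let $X,Y$ be independent stationary Ornstein–Uhlenbeck processes on $\mathbb R$ with covariance $e^{-|u-v|/2}$. For an interval $I$ and a piecewise continuous $w:I\to(-\infty,\infty]$, put
$$F(I;w)=-\log\mathbb P_X(X_u\le w(u)\text{ for all }u\in I),\qquad \mathcal F(I)=F(I;\beta Y),\qquad \mathcal F_T=\mathcal F([0,T]).$$
The function $F$ increases with $I$ and decreases with $w$. We use four further properties.

**(G1)** $F(\bigcup_jI_j;w)\le\sum_jF(I_j;w)$. Indeed, Gaussian vectors with nonnegative covariances are associated [Pi], and the events concerned are decreasing.

**(G2)** $F(I;\cdot)$ is convex, by Prékopa's theorem [Pr]. Both (G1) and (G2) pass from finite sets of times to intervals by monotone limits.

**(G3)** For $I=[a,b]$ and smooth $h$, let $\|h\|_I^2=h(a)^2+\int_a^b(h'+h/2)^2\,du$. Then
$$\big|\sqrt{2F(I;w+h)}-\sqrt{2F(I;w)}\big|\le\|h\|_I.$$
This shift inequality is known; compare [AD]. To prove it, note that by Cameron–Martin the law of $X+h$ on $I$ has a density $\mathcal D$ with $\mathbb E\mathcal D^p=\exp(p(p-1)\|h\|_I^2/2)$. Write $\mathbb P(X\in A)=e^{-x^2/2}$ and $\mathbb P(X+h\in A)=e^{-y^2/2}$ with $x,y\ge0$. Hölder's inequality gives $y^2\ge(1-1/p)x^2-(p-1)\|h\|_I^2$. If $x>\|h\|_I>0$, the choice $p=x/\|h\|_I$ gives $y\ge x-\|h\|_I$. The reverse bound is symmetric.

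**(G4)** For $a\le b\le b+d\le b'$ and $\rho=e^{-d/2}$,
$$F([a,b'];w)\ge\frac{F([a,b];w)+F([b+d,b'];w)}{1+\rho}.$$
Indeed, by the Markov property the probability that both outer constraints hold is $\mathbb Ef_1(X_b)f_2(X_{b+d})$, where $f_1,f_2\in[0,1]$ are their conditional probabilities. Nelson's hypercontractive inequality [N] for $\rho$-correlated Gaussians bounds this by $\|f_1\|_{1+\rho}\|f_2\|_{1+\rho}\le(\mathbb Ef_1\,\mathbb Ef_2)^{1/(1+\rho)}$.

We also need moment bounds. For a constant wall $x$, let $\chi(x)=F([0,1];x)$. The Gaussian tail of $\max_{[0,1]}X$ and (G3) give $\chi(x)\le Ce^{-cx^2}$ for $x\ge0$, and $\chi(x)\le C(1+x^2)$ for all $x$. With $Y^*=\max_{[0,1]}|Y|$ we have $F([0,1];\beta Y+x)\le\chi(x-\beta Y^*)$. Splitting according to whether $\beta Y^*\le x/2$, and then using (G1), we obtain for every $p<\infty$
$$\|F([0,1];\beta Y+x)\|_p\le C_pe^{-c_px^2}\quad(x\ge0),\qquad \|\mathcal F(I)\|_p\le C_p(1+|I|).\tag{2.1}$$

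**Lemma 5.** Let $I$ be a compact interval of length $T\ge2$. Let $f:\mathbb R\to[0,\infty]$ be deterministic and piecewise continuous, with $f(u)\le2e^{-\operatorname{dist}(u,I^c)/2}$ on $I$ and $f(u)\ge e^{\operatorname{dist}(u,I)/2}$ off $I$. Then
$$\|F(\mathbb R;\beta Y+f)-\mathcal F(I)\|_2\le C\log T.$$

*Proof.* Cover $I^c$ by unit intervals. By (G1) and (2.1), $F(\mathbb R;\beta Y+f)$ is at most $\mathcal F(I)$ plus a variable of $L^2$ norm at most $C\sum_{j\ge0}\exp(-ce^j)\le C$.

For the other direction we may assume that $T$ is large. Remove length $2\log T$ from each end of $I$ to obtain $I'$. On $I'$ we have $f\le2/T$, and $\|2/T\|_{I'}\le CT^{-1/2}$. By (G3),
$$F(\mathbb R;\beta Y+f)\ge F(I';\beta Y+2/T)\ge\mathcal F(I')-C\sqrt{\mathcal F(I')/T}.$$
The last term is bounded in $L^2$. Also $\|\mathcal F(I)-\mathcal F(I')\|_2\le C\log T$ by (G1) and (2.1). ∎

Take $X_u=-e^{-u/2}B_{e^u}$ and $Y_u=-e^{-u/2}W_{e^u}$. Let $f(u)=e^{-u/2}$ for $u\le T$ and $f(u)=\infty$ for $u>T$. Lemma 5 gives
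$$\|\Psi_{e^T}-\mathcal F_T\|_2\le C\log T.\tag{2.2}$$

Let $\mu_T$ be the law of $\mathcal F_T$, and let $\mathcal W_4$ be the $L^4$ Wasserstein distance.

**Lemma 6.** For all $a,b>0$, we have $\mathcal W_4(\mu_{a+b},\mu_a*\mu_b)\le C\log(2+a+b)$.

*Proof.* Put $T=a+b$, $d=2\log(2+T)$ and $\rho=e^{-d/2}=1/(2+T)$. Take an independent standard normal $\eta$ and set
$$Y'_u=Y_u+e^{-(u-a)/2}(\eta-Y_a),\qquad u\ge a.$$
This is a stationary Ornstein–Uhlenbeck process independent of $Y|_{[0,a]}$. Define $\mathcal F'$ using $Y'$. Then $\mathcal F_a+\mathcal F'([a,T])$ has law $\mu_a*\mu_b$, and we compare it with $\mathcal F_T$.

If $b\le d$, then (G1) and (2.1) bound the difference in $L^4$ by $Cd$. Otherwise put $I=[a+d,T]$. By (G4) and (G1),
$$-\rho\,(\mathcal F_a+\mathcal F(I))\le\mathcal F_T-\mathcal F_a-\mathcal F(I)\le\mathcal F([a,a+d]).$$
Since $\|Y'-Y\|_I=\rho|\eta-Y_a|$, property (G3) gives
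$$|\mathcal F(I)-\mathcal F'(I)|\le\beta\rho\,|\eta-Y_a|\big(\sqrt{\mathcal F(I)}+\sqrt{\mathcal F'(I)}\big).$$
Finally, $0\le\mathcal F'([a,T])-\mathcal F'(I)\le\mathcal F'([a,a+d])$. By (2.1) and Hölder's inequality, each of these errors has $L^4$ norm at most $Cd$. ∎

**Proposition 7.** There is a continuous $\varsigma:(0,\infty)\to(0,\infty)$ such that, for $T\ge1$,
$$|\mathbb E\mathcal F_T-\gamma(\beta)T|+\big|\sqrt{\operatorname{Var}\mathcal F_T}-\varsigma(\beta)\sqrt T\big|\le C\log(2+T).$$
Moreover $(\mathcal F_T-\gamma(\beta)T)/(\varsigma(\beta)\sqrt T)\Rightarrow N(0,1)$, locally uniformly in $\beta$.

*Proof.* Iterating Lemma 6 gives
$$\mathcal W_4(\mu_{jT},\mu_T^{*j})\le Cj\log(2+jT),\qquad j\in\mathbb N.\tag{2.3}$$

*Mean.* By (1.1), (2.1) and (2.2), $\mathbb E\mathcal F_T/T\to\gamma(\beta)$. By (2.3), $|\mathbb E\mathcal F_{2T}-2\mathbb E\mathcal F_T|\le C\log(2+T)$. Telescoping along $2^iT$ gives the estimate for the mean.

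*Variance.* Let $v(T)=\sqrt{\operatorname{Var}\mathcal F_T}$. By (2.3),
$$|v(jT)-\sqrt j\,v(T)|\le Cj\log(2+jT).$$
The case $j=2$ shows, by telescoping, that $v(2^iT)/\sqrt{2^iT}$ has a limit $\varsigma_T$, and that $|v(T)-\varsigma_T\sqrt T|\le C\log(2+T)$. For integer $T$, apply the displayed bound to the pair $(T,2^i)$ in place of $(j,T)$ and let $i\to\infty$. This gives $\varsigma_T=\varsigma_1=:\varsigma(\beta)$. Noninteger $T$ is covered by $\|\mathcal F_T-\mathcal F_{\lfloor T\rfloor}\|_2\le C$.

For fixed $T$, the variable $\mathcal F_T$ is convex in $\beta$, hence continuous, and it is bounded in $L^4$. So $v(T)$ is continuous in $\beta$. Therefore $\varsigma$, a locally uniform limit of continuous functions, is continuous.

*Positivity.* The function $\psi(x)=\mathbb EF([0,T];\beta Y+x)$ is convex. For large integer $T$ we have $\psi(0)\ge T/2$, because $\gamma(\beta)>1/2$. By (G1) and (2.1), there is a constant $A$ with $\psi(A)\le T/4$. For large $T$, convexity gives
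$$\psi(0)-\psi(\beta/\sqrt T)\ge\frac{\beta\sqrt T}{4A}.$$
The law of $Y+T^{-1/2}$ on $[0,T]$ has a density $\mathcal D$ with $\mathbb E\mathcal D^2=e^{1/T+1/4}\le e^2$. The left side above equals $-\mathbb E[\mathcal D(\mathcal F_T-\mathbb E\mathcal F_T)]$, which is at most $e\,v(T)$. Hence $\varsigma(\beta)\ge\beta/(4eA)>0$.

*Normality.* Let $u(T)=\|\mathcal F_T-\mathbb E\mathcal F_T\|_4$. For $T\ge1$, (2.3) gives
$$u(2T)\le\big(2u(T)^4+6v(T)^4\big)^{1/4}+C\log(2+T)\le2^{1/4}u(T)+C\sqrt T.$$
Thus $u(T)\le C\sqrt T$. Take $j=\lfloor T^{1/3}\rfloor$. By (2.3), $\mathcal W_4(\mu_T,\mu_{T/j}^{*j})=o(\sqrt T)$. The ratio $u(T/j)/v(T/j)$ is bounded for large $T$, so the Berry–Esseen theorem applies to $\mu_{T/j}^{*j}$ with error $O(j^{-1/2})$. The mean and variance estimates complete the proof. ∎

**Theorem 3 follows** from Proposition 7 and (2.2).

### Bridges

For independent standard Brownian bridges $B,W$ on $[0,1]$, put
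$$\Phi_W(\varepsilon)=-\log\mathbb P(B\le\beta W+\varepsilon\text{ on }[0,1]\mid W).$$
Under the time change $t=1/(1+e^{-u})$, the process $B(t)/\sqrt{t(1-t)}$ has covariance $e^{-|u-v|/2}$, and likewise for $W$. Hence $\Phi_W(\varepsilon)=F(\mathbb R;\beta Y+f)$ with $f(u)=\varepsilon(e^{u/2}+e^{-u/2})$. Lemma 5 applies with $I=[-2\log(1/\varepsilon),\,2\log(1/\varepsilon)]$.

Together with (G1) and (2.1), this gives, for $0<\varepsilon\le\varepsilon'\le1/2$,
$$\|\Phi_W(\varepsilon)\|_2\le C\log\frac1\varepsilon,\qquad \|\Phi_W(\varepsilon)-\Phi_W(\varepsilon')\|_2\le C\log\frac{\varepsilon'}\varepsilon+C\log\log\frac8\varepsilon.\tag{2.4}$$
For $\varepsilon=L^{-1/2}$ the interval $I$ has length $2\ell$. So Proposition 7 gives, locally uniformly in $\beta$,
$$\frac{\Phi_W(L^{-1/2})-2\gamma(\beta)\ell}{\varsigma(\beta)\sqrt{2\ell}}\Rightarrow N(0,1).\tag{2.5}$$

## 3. Reduction to independent cycle lengths

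The *harmonic law* on $[1,b]$ gives the integer $j$ mass $1/(jH_b)$, where $H_b=\sum_{j\le b}1/j$. Let $b$ be the largest integer of the form $2^a-1$ not exceeding $n/\ell^2$. Call a length *short* if it is at most $b$, and *long* otherwise. Let $q$ be the number of short cycles, and put
$$M=\max_t\sum_{i\le q}\log|1-e(n_it)|.$$

**Lemma 8.** Under $\mathbb P_{n,k}$, both $k-q$ and $M_n-M$ are $O_{\mathbb P}(\log\ell)$. Up to an error $O(1/\ell)$ in total variation, the multiset of short lengths is, given $q$, an iid harmonic sample on $[1,b]$.

*Proof.* Let $(c_j)$ satisfy $\sum c_j=k-1$ and $\sum jc_j<n$. Exactly $(n-1)!\prod_j(j^{c_j}c_j!)^{-1}$ permutations have $c_j$ cycles of length $j$, for each $j$, apart from the cycle containing $1$. So these $k-1$ lengths are distributed as an iid harmonic sample on $[1,n]$, conditioned on its sum $\Sigma$ being less than $n$. The remaining length is $n-\Sigma$. Write $Q$ for the unconditioned law.

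First, $Q(\Sigma<n)\ge c$. Indeed, for a small fixed $\delta$, all samples are at most $\delta n$ with probability $(H_{\lfloor\delta n\rfloor}/H_n)^{k-1}\ge c$. Given this event, the mean of $\Sigma$ is at most $k\delta n/H_{\lfloor\delta n\rfloor}\le n/2$.

Second, if $\Sigma'$ is the sum of $k-2$ samples, exchangeability gives
$$m\,Q(\Sigma=m)=\frac{k-1}{H_n}\sum_{j\le n}Q(\Sigma'=m-j)\le C.$$
In particular, the cycle containing $1$ is short with probability $O(\ell^{-2})$.

Split $\Sigma=\Sigma_{\rm short}+\Sigma_{\rm long}$. Since $\mathbb E_Q\Sigma_{\rm short}\le Cb$,
$$Q(\Sigma_{\rm long}<n\le\Sigma)\le Q(\Sigma_{\rm short}>n/\ell)+Q(n\le\Sigma\le n+n/\ell)\le C/\ell.$$
We may therefore condition on $\Sigma_{\rm long}<n$ instead of $\Sigma<n$, at cost $O(1/\ell)$. Under that conditioning the short samples are iid harmonic given their number. The number of long samples has $Q$-mean $O(\log\ell)$, so $k-q=O_{\mathbb P}(\log\ell)$.

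Finally, let $P(z)=\prod_{i\le q}(1-z^{n_i})$. Its degree $d$ is $O_{\mathbb P}(b)$. Let $z_*$ maximize $|P|$ on the circle and put $z=(1-1/(2d))z_*$. By (B), $|P(z)|\ge\|P\|_\infty/2$. For $j>b$ we have $|1-z^j|\ge1-e^{-j/(2d)}\ge e^{-2d/b}$. The maximum principle gives the lower bound in
$$-\log2-2(k-q)d/b\le M_n-M\le(k-q)\log2,$$
and the upper bound holds pointwise. ∎

The core of the paper is the following statement.

**Proposition 9.** Let $q=q(n)$ be deterministic with $k-\ell\le q\le k$. An iid harmonic sample of size $q$ on $[1,b]$ can be coupled with a standard Brownian bridge $W$ so that, with
$$\Xi=\ell/2+\Phi_W(L^{-1/2}),$$
the following hold.

(a) $sM=L+\lambda q-\Xi+O_{\mathbb P}(\log\ell)$.

(b) $\log\Pi_n=-\Phi_W(L^{-1/2})+O_{\mathbb P}(\log\ell)$, uniformly over all completions of the sample by $k-q$ lengths in $(b,n]$.

Sections 4–7 prove (a). Section 8 proves (b) and deduces the theorems.

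## 4. The environment and the reference walk

Fix any deterministic sequence $g$ with $g/\log\ell\to\infty$ and $g\le\sqrt\ell$. Put
$$j_0=\lceil64\kappa g\rceil,\qquad r=\lceil\ell^8\rceil.$$
We call $(j_0,r]$, $(r,q-r]$ and $(q-r,q]$ the *early*, *middle* and *late* segments of indices. Set $\Delta_j=\ell^2$ for $j$ in the middle segment, and $\Delta_j=g$ for all other $j\le q$.

### The environment

Let $\Gamma_i$ be the partial sums of iid mean-one exponentials. The points $U_i=H_b\Gamma_i/\Gamma_{q+1}$, $i\le q$, are uniform order statistics on $[0,H_b]$. Let $N_i$ be the power of two with $H_{N_i-1}<U_i\le H_{2N_i-1}$, and put $T_i=\log N_i$. Then $T_i$ is nondecreasing and $|T_i-U_i|\le2$.

Given these variables, choose $J_1,\dots,J_q$ independently, with $\mathbb P(J_i=j)$ proportional to $1/j$ on $[N_i,2N_i)$. The multiset $\{J_i\}$ is an iid harmonic sample on $[1,b]$.

We have $H_b/\Gamma_{q+1}=1/\kappa+\vartheta$ with $\vartheta=O_{\mathbb P}(L^{-1/2})$. Let $(a,a+m]$ be one of the three segments. Applying (S) to its exponentials gives a Brownian motion $\widetilde W$ such that, uniformly for $j\le m$,
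$$T_{a+j}-T_a-j/\kappa=\vartheta j+\kappa^{-1}\widetilde W(j)+O_{\mathbb P}(\log m).$$
Let $W_a(x)=(\widetilde W(mx)-x\widetilde W(m))/\sqrt m$, a standard bridge, and let $V_a=T_{a+m}-T_a-m/\kappa$. Then
$$T_{a+j}-T_a-\frac j\kappa=\frac{\sqrt m}\kappa W_a(j/m)+\frac jmV_a+O_{\mathbb P}(\log m),\qquad V_a=O_{\mathbb P}(\sqrt m).\tag{4.1}$$
The segments use disjoint sets of exponentials, so the three couplings can be made together. The *environment* consists of the $\Gamma_i$ and the three bridges, and the $J_i$ are sampled afterwards. The bridge in Proposition 9 is the middle one, $W=W_r$. Its joint law with the sample does not depend on $g$.

Let $\epsilon_0\le1/(2\max\mathcal K)$ be a small positive constant, to be fixed in Lemma 12. Whp,
$$|T_i-i/\kappa|\le\epsilon_0i+g\quad(1\le i\le q),\qquad \sum_iN_i\le e^gN_q,\qquad \Xi\le\ell^{3/2}.\tag{4.2}$$
The first bound follows from the strong law for $\Gamma_i$, since $g\to\infty$. For the second, $\mathbb E\sum J_i\le Cb$, and $b/N_q=O_{\mathbb P}(1)$ because $H_b-U_q=O_{\mathbb P}(1)$. The third follows from (2.4).

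Note that $T_q=L+O_{\mathbb P}(\log\ell)$, and that (4.2) implies $31g\le T_{j_0}\le Cg$.

### The reference walk

Define the probability density
$$\varphi(x)=e^{-\lambda}|1-e(x)|^s,\qquad x\in\mathbb T.$$
Under $P^*$, let $x_1,x_2,\dots$ be iid with density $\varphi$, the environment being held fixed. Then $\log\varphi(x_i)$ has mean $s\lambda'(s)-\lambda=1/\kappa$ and variance $\sigma^2$. Also $E^*e^{|\log\varphi(x_i)|}\le1+\int\varphi^2\le C$. For a segment $(a,a+m]$ put
$$R_j=\sum_{i=a+1}^{a+j}\log\varphi(x_i)-(T_{a+j}-T_a),\qquad0\le j\le m.$$

**Lemma 10.** Let $\Delta$ be deterministic, with $\Delta/\log m\to\infty$ and $\Delta=o(\sqrt m)$. Put $\Xi_a=\frac12\log m+\Phi_{W_a}(m^{-1/2})$.

(i) Simultaneously for all $y,y'\in[-2\sqrt m,-\Delta]$,
$$P^*\big(y+R_j\le0\text{ and }\|x_{a+j}\|\ge e^{-\Delta}\text{ for }1\le j\le m;\ |y+R_m-y'|\le\Delta\big)\ge e^{-\Xi_a-O_{\mathbb P}(1)}.$$

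(ii) $P^*(R_j\le\Delta\text{ for }j\le m;\ R_m\ge-\Delta)\le e^{-\Xi_a+O_{\mathbb P}(\log\Delta)}$.

Here $O_{\mathbb P}$ refers to the environment.

*Proof.* Apply (S) to $\log\varphi(x_i)-1/\kappa$, and split the resulting Brownian motion into a standard bridge $B$ and an independent endpoint. Use (4.1) and $\sigma\beta=1/\kappa$. Whp over the environment, outside an event of $P^*$-probability at most $Cme^{-c\Delta}$,
$$\Big|R_j-\sigma\sqrt m\,(B-\beta W_a)(j/m)-\frac jm\eta\Big|\le\frac\Delta2\qquad(j\le m).$$
Here $\eta$ is normal with mean $-V_a$ and variance $\sigma^2m$, and is independent of $B$.

At the same cost we may assume that all $\|x_{a+j}\|\ge e^{-\Delta}$. By Gaussian tails we may also assume that $\sigma\sqrt m(B-\beta W_a)$ oscillates by at most $\Delta$ on each interval $[(j-1)/m,j/m]$. Since $\Xi_a=O_{\mathbb P}(\log m)$ by (2.4), the exceptional probability is $o_{\mathbb P}(e^{-\Xi_a})$.

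For (i), suppose that $B\le\beta W_a+m^{-1/2}$ and $|y+\eta-y'|\le1$. Then, for large $n$,
$$y+R_j\le\sigma+\max(y,y'+1)+\Delta/2\le0,\qquad |y+R_m-y'|\le\Delta.$$
The two conditions are independent. Their probabilities are $e^{-\Phi_{W_a}(m^{-1/2})}$ and at least $m^{-1/2}e^{-O_{\mathbb P}(1)}$, uniformly in $y,y'$.

For (ii), the event forces $|\eta|\le3\Delta/2$, and hence $\sigma\sqrt m(B-\beta W_a)\le4\Delta$ on $[0,1]$. These two conditions have joint probability at most
$$C\Delta m^{-1/2}\exp\big\{-\Phi_{W_a}\big(4\Delta/(\sigma\sqrt m)\big)\big\}.$$
Now apply (2.4), noting that $\log\log m\le\log\Delta$. ∎

### Two path events

Let $\mathcal U$ be the event in Lemma 10(ii) for the middle segment with $\Delta=r^2$. It depends only on the $x_j$ with $r<j\le q-r$.

For $j\ge j_0$ put $\widetilde S_j=\sum_{j_0<i\le j}\log\varphi(x_i)-T_j$. Define depths
$$D_j=\begin{cases}30g,&j\text{ early},\\ \ell^3,&j\text{ middle},\\ \Xi+30g,&j\text{ late}.\end{cases}$$
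Let $\mathcal A$ be the set of $(x_j)_{j_0<j\le q}$ such that

- $\widetilde S_j\le-D_j$ and $\|x_j\|\ge e^{-\Delta_j}$ for all $j_0<j\le q$;
- $\widetilde S_r\ge-r$, $\ \widetilde S_{q-r}\ge-r$ and $\widetilde S_q\ge-\Xi-32g$.

Then $\mathcal A\subset\mathcal U$. We claim that whp
$$P^*(\mathcal U)\le e^{-\Xi+g},\qquad p:=P^*(\mathcal A)\ge e^{-\Xi-g}.\tag{4.3}$$

By (2.4), $\Xi_a=\Xi+O_{\mathbb P}(\log\ell)$ for the middle segment, and $\Xi_a=O_{\mathbb P}(\log\ell)$ for the other two. Lemma 10(ii) gives the first bound.

For the second, apply Lemma 10(i) successively on the three segments, with $\Delta=g,\ \ell^2,\ g$. On each segment, measure heights from its constant barrier $-D_j$. The path starts from $\widetilde S_{j_0}\in[-Cg,-31g]$, and we require
$$|\widetilde S_r+\ell^4|\le g,\qquad|\widetilde S_{q-r}+\ell^4|\le\ell^2,\qquad|\widetilde S_q+\Xi+31g|\le g.$$
By (4.2), on each segment the starting and target heights lie in $[-2\sqrt m,-\Delta]$. The Markov property gives $p\ge e^{-\Xi-O_{\mathbb P}(\log\ell)}$, which proves the claim.

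**In Sections 5–7 we fix an environment satisfying (4.2) and (4.3).** Probabilities refer to the $J_i$, and all estimates are uniform over such environments. Put
$$\Lambda_i(t)=\prod_{j\le i}\varphi(J_jt),\qquad S_i(t)=\log\Lambda_i(t)-T_i.$$
We shall prove that whp
$$\big|\max_tS_q(t)+\Xi\big|\le Cg.\tag{4.4}$$
We have $\max_tS_q=sM-\lambda q-T_q$, and $g/\log\ell$ may tend to infinity arbitrarily slowly. So (4.4) implies Proposition 9(a).

## 5. Equidistribution and resonances

Put $\delta_j=e^{-2\Delta_j}$. For every fixed $c>0$,
$$\sum_{j\le q}\delta_j^c\le2re^{-2cg}+qe^{-2c\ell^2}=o(1).\tag{5.1}$$
Since $|(\log\varphi)'(x)|\le C/\|x\|$,
$$|\log\varphi(x)-\log\varphi(x')|\le C\delta_j^{1/2}\quad\text{if }\|x\|\ge\delta_j^{1/2}\text{ and }\|x-x'\|\le\delta_j.\tag{5.2}$$

For $d\in\{1,2\}$, call $\mathbf t\in\mathbb T^d$ *resonant at $j$* if
$$\|h\cdot\mathbf t\|<\delta_j^{-4}/N_j\quad\text{for some }h\in\mathbb Z^d\text{ with }0<|h|_\infty\le\delta_j^{-3}.$$
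Let $\iota(\mathbf t)$ be the last index $j\le q$ at which $\mathbf t$ is resonant, or $0$ if there is none. Each map $\mathbf t\mapsto h\cdot\mathbf t$ preserves Haar measure, so
$$|\{\mathbf t:\iota(\mathbf t)=j\}|\le Ce^{20\Delta_j}/N_j\qquad(j\ge1).\tag{5.3}$$
Write $a_j(t)=\mathbb E\varphi(J_jt)$.

**Lemma 11.** Suppose that $\mathbf t$ is not resonant at $j$, and let $\zeta$ be independent and uniform on $[-\delta_j,\delta_j]^d$.

(i) The density of $J_j\mathbf t+\zeta$ on $\mathbb T^d$ is $1+O(\delta_j)$ everywhere.

(ii) If $d=1$, then $a_j(t)=1+O(\delta_j^c)$. Under the law tilted by $\varphi(J_jt)/a_j(t)$, the variable $\log\varphi(J_jt)$ can be coupled with $\log\varphi(x_j)$, where $x_j$ has density $\varphi$, so that they differ by at most $C\delta_j^{1/2}$ except with probability $O(\delta_j^c)$.

*Proof.* Summation by parts gives
$$|\mathbb Ee(J_jx)|\le C/(N_j\|x\|).\tag{5.4}$$
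So the Fourier coefficients of the law of $J_j\mathbf t$ with $0<|h|_\infty\le\delta_j^{-3}$ are $O(\delta_j^4)$. By (ETK), the probability of any box differs from its volume by $O(\delta_j^3)$. The density in (i) is the probability of a box of side $2\delta_j$ divided by its volume. This proves (i).

The function $\varphi$ is uniformly Hölder continuous. By (i), the tilted density of $J_jt+\zeta$ is therefore
$$a_j(t)^{-1}\big(\varphi(x)+O(\delta_j^c)\big)\big(1+O(\delta_j)\big).$$
Integration gives $a_j(t)=1+O(\delta_j^c)$. Hence this density is within $O(\delta_j^c)$ of $\varphi$ in total variation. Couple $J_jt+\zeta$ maximally with $x_j$, discard the event $\|x_j\|<\delta_j^{1/2}$, and use (5.2). ∎

**Lemma 12.** If $\epsilon_0$ is small enough, then for all $0\le i\le q$ and $1\le i'\le q$,
$$\int_{\{\iota(t)=i\}}\mathbb E\Lambda_{i'}(t)\,dt\le e^{Cg-ci}.$$
In particular, $\int_{\mathbb T}\mathbb E\Lambda_{i'}\le e^{Cg}$.

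*Proof.* Put $b_*=0$ if $s\le2$, and $b_*=(s-1)\log2-\lambda$ if $s>2$. There are $\alpha_h\ge0$ with $\sum_{h\ge1}\alpha_h=1$ such that
$$\varphi(x)\le e^{b_*}\Big(1-\sum_{h\ge1}\alpha_h\cos2\pi hx\Big).\tag{5.5}$$
For $s>2$ this follows from $|1-e(x)|^s\le2^{s-1}(1-\cos2\pi x)$. For $s\le2$ it holds with equality. Indeed, the binomial series of $(1-\cos2\pi x)^{s/2}$ shows that all nonconstant Fourier coefficients of $\varphi$ are nonpositive and summable, while $\int\varphi=1$ and $\varphi(0)=0$. Integrating (5.5) shows that $b_*\ge0$.

Next, $1/\kappa-b_*\ge c$. This is clear for $s\le2$. For $s>2$, concavity of the digamma function $\psi$ gives
$$\log2-\lambda'(s)=\tfrac12\big[\psi(1+\tfrac s2)-\psi(\tfrac12+\tfrac s2)\big]\le\tfrac14\big[\psi(1+\tfrac s2)-\psi(\tfrac s2)\big]=\frac1{2s}.$$
Hence $1/\kappa-b_*=\log2-s(\log2-\lambda'(s))\ge\log2-\frac12>0$.

Let $\omega(y)=\min(y,1/y)$, with $\omega(0)=0$. Then
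$$-\mathbb E\cos(2\pi J_jx)\le C\omega(N_j\|x\|).$$
Indeed, the cosine is nonnegative when $N_j\|x\|\le1/8$, and (5.4) applies otherwise.

The sum of $\omega(Ny)$ over powers of two $N$ is at most $4$. By (4.2), each value of $N$ occurs at most $C(\epsilon_0i+g)$ times among $N_1,\dots,N_i$. Thus (5.5) gives, for every $t$,
$$\prod_{j\le\min(i,i')}a_j(t)\le\exp\{b_*i+C(\epsilon_0i+g)\}.$$
If $\iota(t)=i$, the factors with $j>i$ have product $1+o(1)$, by Lemma 11 and (5.1). For large $n$ we have $\Delta_i\le\epsilon_0i+g$. So (5.3) and (4.2) give
$$|\{\iota=i\}|\le\exp\{-i/\kappa+C(\epsilon_0i+g)\}.$$
The constants $C$ do not depend on $\epsilon_0$. Multiply these bounds and take $\epsilon_0$ small. ∎

## 6. The upper bound in (4.4)

The polynomial $\prod_{j\le i}(1-z^{J_j})$ has degree at most $2qN_i$. By (B), $\max_te^{S_i(t)}\le Cq\int\Lambda_i$. Lemma 12 and Markov's inequality show that, except with probability $Cq^2e^{Cg-\ell^2}=o(1)$,
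$$S_i(t)\le\ell^2\quad\text{for all }i\le q\text{ and }t\in\mathbb T.\tag{6.1}$$

For a constant $A>0$, let
$$\mathcal H=\{t:\ S_i(t)\le\ell^2\text{ for all }i,\ \ S_q(t)\ge-\Xi+Ag\}.$$
We claim that
$$\mathbb E\int_{\mathcal H}\Lambda_q(t)\,dt\le e^{-\Xi+C_1g},\tag{6.2}$$
with $C_1$ independent of $A$. Split the integral into three parts.

1. The part with $\iota(t)>r$ contributes at most $e^{Cg-cr}$, by Lemma 12.

2. Suppose that $\iota(t)\le r$ and $S_r(t)<-r^2/2$. Then $\Lambda_r(t)\le e^{T_r-r^2/2}\le e^{-r}$. The remaining factors are independent of this event, and their product has mean $1+o(1)$. This part contributes at most $2e^{-r}$.

3. Suppose that $\iota(t)\le r$ and $S_r(t)\ge-r^2/2$. The increments of $S$ are bounded above by a constant, so $t\in\mathcal H$ forces $S_{q-r}\ge-\Xi-Cr$. Hence
$$S_j-S_r\le r^2-1\quad(r\le j\le q-r),\qquad S_{q-r}-S_r\ge-r^2+1.$$
This event depends only on the middle $J_j$. By Lemma 11(ii), its probability under the tilted product law is at most $P^*(\mathcal U)+Cqe^{-c\ell^2}$. So this part contributes at most
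$$2\big(P^*(\mathcal U)+Cqe^{-c\ell^2}\big)\int\mathbb E\Lambda_r.$$

Now (6.2) follows from Lemma 12, (4.3) and $\Xi\le\ell^{3/2}$.

On $\mathcal H$ we have $\Lambda_q\ge N_qe^{-\Xi+Ag}$. Therefore $\mathbb E|\mathcal H|\le e^{(C_1-A)g}/N_q$. On the other hand, the full polynomial has degree at most $2e^gN_q$ by (4.2). If (6.1) holds and $\max_tS_q\ge-\Xi+Ag+s\log2$, then (B) gives $|\mathcal H|\ge ce^{-g}/N_q$. With $A=C_1+2$, Markov's inequality shows that this has probability $o(1)$. ∎

## 7. The lower bound in (4.4)

Condition on $J_1,\dots,J_{j_0}$. For any values of these variables,
$$\int|\log\Lambda_{j_0}|\le j_0\int|\log\varphi|\le Cg.$$
By (5.3), (4.2) and $T_{j_0}\ge31g$,
$$|\{t:\iota(t)>j_0\}|\le Cre^{-11g}+Cqe^{20\ell^2-cr}=o(1).$$
So for a suitable constant $C_2$, the set
$$\mathcal E=\{t:\ \iota(t)\le j_0,\ \log\Lambda_{j_0}(t)\ge-C_2g\}$$
has measure at least $1/2$.

For $\mathbf x=(x_j)_{j_0<j\le q}$, put $G(\mathbf x)=\mathbf 1_{\mathcal A}(\mathbf x)\prod_j\varphi(x_j)$. Its Lebesgue integral is $p$. Let the $\zeta_j$ be independent and uniform on $[-\delta_j,\delta_j]$, and define
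$$Z(t)=\mathbb E_\zeta\,G\big((J_jt+\zeta_j)_j\big),\qquad Z=\int_{\mathcal E}Z(t)\,dt.$$
By Lemma 11(i) and (5.1),
$$\mathbb EZ=(1+o(1))\,|\mathcal E|\,p.$$

To estimate $\mathbb EZ(t)Z(u)$ for $t,u\in\mathcal E$, use independent noises for the two angles. Write $x_j=J_jt+\zeta_j$ and $x'_j=J_ju+\zeta'_j$.

If $\iota(t,u)\le j_0$, the joint density of $(\mathbf x,\mathbf x')$ is $1+o(1)$ everywhere. Hence $\mathbb EZ(t)Z(u)=(1+o(1))p^2$.

Suppose instead that $\iota(t,u)=i>j_0$. The barrier at index $i$ and the inclusion $\mathcal A\subset\mathcal U$ give
$$G(\mathbf x')\le N_ie^{-D_i}\prod_{j>i}\varphi(x'_j)\times\begin{cases}\mathbf 1_{\mathcal U}(\mathbf x'),&i\le r,\\1,&i>r.\end{cases}$$
The right side depends only on $(x'_j)_{j>i}$. The joint density of $\mathbf x$ and $(x'_j)_{j>i}$ is $1+o(1)$ everywhere. To see this, use Lemma 11(i) with $d=1$ for $j\le i$, which is allowed because $t\in\mathcal E$, and with $d=2$ for $j>i$. Therefore
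$$\mathbb EZ(t)Z(u)\le2N_ie^{-D_i}\,p\,p_i,\qquad p_i=\begin{cases}P^*(\mathcal U),&i\le r,\\1,&i>r.\end{cases}$$

By (5.3) and (4.3), the total contribution of these pairs to $\mathbb EZ^2/p^2$ is at most
$$C\sum_{i>j_0}e^{20\Delta_i-D_i}\,\frac{p_i}p\le C\Big(re^{-8g}+qe^{20\ell^2-\ell^3+\Xi+g}+re^{-9g}\Big)=o(1).$$
The three terms come from the early, middle and late segments. In the last one, the term $\Xi$ in $D_i$ cancels the factor $e^{\Xi}$ from $1/p$.

Thus $\mathbb EZ^2\le(1+o(1))(\mathbb EZ)^2$, and Chebyshev's inequality gives $Z>0$ whp. In that case there are $t\in\mathcal E$ and noise values with $(J_jt+\zeta_j)_j\in\mathcal A$. By (5.2) and (5.1), removing the noises changes the final sum by $o(1)$. Hence
$$S_q(t)\ge-\Xi-(32+C_2)g-o(1).$$
This proves (4.4), and with it Proposition 9(a). ∎

## 8. Completion of the proofs

**Proof of Proposition 9(b).** We first show that
$$\max_{i\le k}\Big|\log n_i-\frac i\kappa-\frac{\sqrt k}\kappa W(i/k)\Big|=O_{\mathbb P}(r).\tag{8.1}$$
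For $i\le q$ we have $|\log n_i-T_i|\le\log2$. Also $T_r=O_{\mathbb P}(r)$ and $L-T_{q-r}=O_{\mathbb P}(r)$. By monotonicity, $\log n_i-i/\kappa=O_{\mathbb P}(r)$ uniformly for $i\le r$ and for $q-r\le i\le k$, whatever the long lengths are. In particular $V_r=O_{\mathbb P}(r)$.

For $r\le i\le q-r$, (4.1) with $m=q-2r$ now gives
$$\log n_i-\frac i\kappa=\frac{\sqrt m}\kappa W\Big(\frac{i-r}m\Big)+O_{\mathbb P}(r).$$
Here $|(i-r)/m-i/k|=O(r/k)$ and $\sqrt k-\sqrt m=o(1)$. By Lévy's modulus of continuity, $\sqrt k\,W$ varies by $O_{\mathbb P}(\sqrt{r\ell})$, uniformly over intervals of length $O(r/k)$. Since $W(0)=W(1)=0$, (8.1) follows in all three ranges.

Put $\varepsilon=\ell^9/(\sigma\sqrt k)$. Since $r=o(\ell^9)$, (8.1) gives, whp,
$$e^{-\Phi_W(\varepsilon/2)}\le\Pi_n\le e^{-\Phi_W(3\varepsilon)}+Cke^{-c\ell^9}.$$
For the upper bound we have passed from the points $i/k$ to all of $[0,1]$. The last term bounds the conditional probability that $B-\beta W$ oscillates by more than $\varepsilon$ between two consecutive points.

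By (2.4), both costs equal $\Phi_W(L^{-1/2})+O_{\mathbb P}(\log\ell)$, and both are $O_{\mathbb P}(\ell)$. So the last term is negligible, and (b) follows. ∎

**Proof of Theorems 1 and 2.** The sequence $q(n)$ in Proposition 9 is arbitrary, so its conclusions are uniform over $k-\ell\le q\le k$. Part (a) and (2.5) give
$$\frac{sM-L-\lambda q+(2\gamma(\beta)+\frac12)\ell}{\varsigma(\beta)\sqrt{2\ell}}\Rightarrow N(0,1).$$
Parts (a) and (b) give
$$sM=L+\lambda q-\ell/2+\log\Pi_n+O_{\mathbb P}(\log\ell),$$
uniformly in the long lengths. Both are thus statements about the short lengths alone.

Average over $q$ and transfer them to $\mathbb P_{n,k}$ by Lemma 8. The same lemma replaces $q$ by $k$, and $M$ by $M_n$, at cost $O_{\mathbb P}(\log\ell)$. Since $L+\lambda k=s\,m_{n,k}$, both theorems follow. The convergence in Theorem 1 is uniform in $x$ because $\mathcal N$ is continuous. ∎

**Proof of Corollary 4.** Under the Ewens law, $K_n$ is a sum of independent Bernoulli variables with means $\theta/(\theta+j-1)$, $1\le j\le n$. So the first coordinate is asymptotically standard normal, and $\kappa_n=K_n/L=\theta+O_{\mathbb P}(L^{-1/2})$.

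Given $K_n=k$, the law is $\mathbb P_{n,k}$. By the uniformity in Theorem 1, the variable
$$\frac{M_n-m_{n,K_n}+c(\kappa_n)\ell}{\tau(\kappa_n)\sqrt\ell}$$
is asymptotically standard normal and asymptotically independent of the first coordinate.

The map $\kappa\mapsto s_\kappa$ is smooth. Taylor expansion at the minimizer $s_{\kappa_n}$ gives
$$\frac{L+\lambda(s_\theta)K_n}{s_\theta}-m_{n,K_n}=O_{\mathbb P}\big(L(\kappa_n-\theta)^2\big)=O_{\mathbb P}(1).$$
Since $\gamma$ is convex, the function $c(\cdot)$ is locally Lipschitz, so $(c(\kappa_n)-c(\theta))\ell=o_{\mathbb P}(1)$. Continuity of $\tau$ completes the proof. ∎
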